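\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{fact}[claim]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\alg}[1]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\medskip}

\begin{document}

\title{Finding Order Patterns in Hypergrids via Local Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $f:[n]^d\to\R$ contains the order pattern $(1,3,2)$ if some three points $x\prec y\prec z$ satisfy $f(x)<f(z)<f(y)$. Up to symmetry, this is the only non-monotone pattern of length three. We study the number of queries needed to distinguish functions that avoid it from functions that are far from avoiding it.

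We show that for every fixed $d\ge2$ the answer is $n^{(d-1)/2}$, up to polylogarithmic factors. For $d=2$ this closes the gap between the bounds $\Omega(\sqrt n)$ and $n^{4/5+o(1)}$ of Chandramouleeswaran, Newman, Pelleg and Varma. Without adaptivity the answer is $n^{d/2}$, again up to polylogarithmic factors. For $d=1$ we give a tester with $O(\log n\log\log n)$ queries, where the previous bounds were $O(\log^4n)$ and $\Omega(\log n)$.

The main algorithm uses inexpensive local tests to decompose a sequence into pieces that can be searched by value, although the sequence need not be close to monotone.
\end{abstract}

\section{Introduction}

This paper concerns the problem of detecting a short order pattern in a real-valued function on the hypergrid $[n]^d$. A \emph{copy} of a permutation $\pi$ of $[k]$ is a chain of $k$ grid points whose values are ordered as in $\pi$. A tester must accept functions with no copy, and must reject functions that have to be changed at $\eps n^d$ points before all copies disappear (Section~\ref{ssec:defs} has the definitions). The case $\pi=(2,1)$ is monotonicity testing.

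New behavior appears at length three. Two of the six patterns of this length are monotone. The other four are equivalent to $(1,3,2)$ by reversing the domain or negating the values. Our goal is to determine the query complexity of testing these patterns in every dimension, and we do so up to factors that are polylogarithmic in the bound.

\subsection{Background and relation to previous work}

Newman, Rabinovich, Rajendraprasad and Sohler \cite{NRRS} introduced the problem for $d=1$. They showed that $(1,3,2)$ can be tested with polylogarithmically many adaptive queries, whereas non-adaptive one-sided testers need about $\sqrt n$ (see also \cite{BC}). Zhang \cite{Zha} lowered the adaptive bound to $O(\eps^{-2}\log^4n)$. The known lower bound is the $\Omega(\log n)$ inherited from monotonicity \cite{Fis}. For longer patterns on the line, $O(\log n)$ queries suffice if the pattern is monotone \cite{BLW}, and Newman and Varma \cite{NV} gave an $n^{o(1)}$ bound in general.

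The closest work to ours is that of Chandramouleeswaran, Newman, Pelleg and Varma \cite{CNPV}, who began the study of $d\ge2$. For $(1,3,2)$ on $[n]^2$ they obtained an adaptive tester with $n^{4/5+o(1)}$ queries and a one-sided lower bound of $\Omega(\sqrt n)$, which they note extends to $\Omega(n^{(d-1)/2})$. Their non-adaptive bounds on $[n]^2$ are $O(n^{4/3})$ and $\Omega(n)$. For $d\ge3$ we know of no earlier upper bound below the $O(n^{2d/3})$ given by uniform sampling. They also gave a polylogarithmic tester for $(1,2,3)$ on $[n]^2$.

\subsection{Our Results}

Throughout, $d$ is fixed and hidden constants may depend on it. All of our testers have one-sided error. The main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$. There is an adaptive $\eps$-tester for $(1,3,2)$-freeness of functions $f:[n]^d\to\R$ that makes
\[ n^{(d-1)/2}\cdot\poly(\log^d n,1/\eps) \]
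queries.
\end{theorem}

A simpler algorithm handles the non-adaptive case.\footnote{The introduction of \cite{CNPV} remarks that their non-adaptive lower bound extends to $\Omega(n^{d-1})$. Theorem~\ref{thm:nonadaptive} shows that this extension cannot hold for $d\ge3$. It agrees with their theorem for $d=2$.}

\begin{theorem}\label{thm:nonadaptive}
For every $d\ge1$ there is a non-adaptive $\eps$-tester for $(1,3,2)$-freeness with $n^{d/2}\cdot\poly(\log^dn,1/\eps)$ queries.
\end{theorem}

Both exponents are optimal. We adapt the intersection-search constructions of \cite{NRRS,CNPV} so that they also apply to two-sided testers.

\begin{proposition}\label{prop:lower}
Let $\eps\le(6d+8)^{-d}$. Every $\eps$-tester for $(1,3,2)$-freeness on $[n]^d$, even with two-sided error, makes $\Omega(n^{(d-1)/2})$ queries. Every non-adaptive one makes $\Omega(n^{d/2})$ queries.
\end{proposition}

On the line, a separate argument comes within a factor $\log\log n$ of the lower bound.

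\begin{theorem}\label{thm:line}
For $d=1$ there is an adaptive $\eps$-tester for $(1,3,2)$-freeness with $O(\eps^{-2}\log n\log\log n)$ queries.
\end{theorem}

Finally, we record two bounds for other patterns. The first covers the remaining patterns of length three. The second gives a sublinear tester for all patterns, including those of length four for which the approach of \cite{CNPV} breaks down.

\begin{proposition}\label{prop:other}
Fix $k\ge2$. On $[n]^d$ there are non-adaptive $\eps$-testers with
\begin{itemize}
\item[(i)] $O_k(\eps^{-k})\cdot(\log n)^{O(dk^2)}$ queries for the monotone patterns of length $k$;
\item[(ii)] $O(\eps^{-1/k}n^{d-1/k})$ queries for every pattern of length $k$.
\end{itemize}
\end{proposition}

\subsection{Our Approach}

The first point of a copy $(x,y,z)$ is cheap to find. Given $y$, a few samples from a suitable box preceding $y$ contain a point that is low enough. The real task is to find $y$ and $z$, which lie in two known boxes and may have very close values. A birthday argument does this with about $n^{d/2}$ queries.

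To save a further factor $\sqrt n$, we would like to run the birthday argument inside a narrow band of values that contains only $n^{d-1}$ of the pairs $(y,z)$. If $f$ were monotone along a line of the grid, binary search would locate the points of that line in the band. However, a sequence can violate monotonicity at every scale without containing $(1,3,2)$.

Here we decompose by testing, in the spirit of Daskalakis, Diakonikolas and Servedio \cite{DDS}. To learn a $k$-modal distribution, they cut its domain greedily into intervals of about equal empirical mass. An inexpensive tester then organizes these intervals into pieces that a simpler algorithm can handle, together with a negligible remainder. We recursively cut the \emph{values} on a line into pieces. Each piece is tested on a polylogarithmic sample before it is cut further. A failed test exhibits a copy. The pieces that pass are so sparse that we can descend through them as in a search tree, losing only a small fraction of the points.

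One difficulty remains. The pairs in a band may be concentrated on few axis-parallel lines, in which case the birthday argument fails. We avoid this by giving each line an independent random slope.

\subsection{Discussion}

As in \cite{DDS}, the tests serve to build a decomposition. Here the decomposition is used for searching, where theirs is used for learning.

Several other ingredients have earlier sources. Newman and Varma \cite{NV} introduced sampled grids and the Marcus--Tardos theorem \cite{MT} to pattern testing, and Guillemot and Marx \cite{GM} used that theorem to decompose pattern-avoiding permutations hierarchically. In our decomposition a piece is computed from its ancestors alone, and the losses at different levels add up instead of multiplying. Dyadic boxes are standard in monotonicity testing \cite{DGL}, and binary search was first used for $(1,3,2)$ in \cite{NRRS}. Our second-moment estimates are in the style of C\'ordoba's argument for the Kakeya problem \cite{Cor}.

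\section{Preliminaries}

\subsection{Notation and Problem Statement}\label{ssec:defs}

For $x,y\in[n]^d$ we write $x\prec y$ if $x\ne y$ and $x_i\le y_i$ for all $i$. A \emph{chain} is a set that is totally ordered by $\prec$. A \emph{copy} of $\pi$ in $f$ is a chain $x^1\prec\dots\prec x^k$ such that $f(x^a)<f(x^b)$ whenever $\pi(a)<\pi(b)$. When no pattern is named, we mean $(1,3,2)$.

The function $f$ is \emph{$\pi$-free} if it has no copy of $\pi$. It is \emph{$\eps$-far} if it differs from every $\pi$-free function on at least $\eps n^d$ points. An \emph{$\eps$-tester} accepts $\pi$-free functions and rejects $\eps$-far functions, each with probability at least $2/3$. Our testers reject exactly when the queried points contain a copy, so they never reject a $\pi$-free function. It suffices to bound their expected number of queries, since we can stop at a large constant multiple of it.

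Put $N=n^d$, $L=\log_2n$ and $\Lambda=(L+1)^d$. The \emph{key} of a point is $\kappa(x)=(f(x),x)$, and keys are compared lexicographically. Thus keys are distinct. If $x\prec y$ and $f(x)\le f(y)$, then $\kappa(x)<\kappa(y)$.

\medskip\noindent\textbf{Splits.} Let $n$ be a power of two and let $\tau\in\{0,\dots,L\}^d$ be nonzero. Tile the grid by dyadic boxes with sides $2^{\tau_1},\dots,2^{\tau_d}$. Halve one such box in every coordinate with $\tau_i>0$, and let $P$ and $P^+$ be the lowest and highest pieces. We call $(P,P^+)$ a \emph{split of type $\tau$}. The boxes $P$ and $P^+$ have the same size, and every point of $P$ precedes every point of $P^+$. Different splits of one type are disjoint. Whenever $x\prec y$, the smallest dyadic box containing both points gives a split with $x\in P$ and $y\in P^+$. Its type is the \emph{type} of $(x,y)$.

\subsection{Basic Tools}

We use three tools. The first is due to \cite{CNPV} for $k=3$.

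\begin{fact}\label{fact:disjoint}
Let $k\ge2$ and $\pi(1)=1$. If $f$ is $\eps$-far from $\pi$-free, then it has at least $\eps N/k$ disjoint copies of $\pi$.
\end{fact}
\begin{proof}
Erase the points of a maximal family of disjoint copies, and refill them one at a time. Give $p$ the smallest value present at a predecessor of $p$. If no predecessor has a value, give $p$ a value above all those present.

No predecessor of $p$ has a smaller value, so $p$ can only be the first point of a new copy. This is impossible if $p$ has the largest value. Otherwise, replacing $p$ by the predecessor whose value it took would give a copy among the old points. Hence the refilled function is $\pi$-free, and at least $\eps N$ points were erased.
\end{proof}

Apart from Proposition~\ref{prop:other}(ii), our algorithms use only this family of disjoint copies. We may therefore assume that $n\ge4$ is a power of two. To arrange this, enlarge the grid and give the new points the value $+\infty$ (or $-\infty$, for the increasing pattern). The set of copies is unchanged, and $\eps$ loses a constant factor.

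\begin{fact}[Birthday bound]\label{fact:birthday}
Let $Y_1,Z_1,\dots,Y_G,Z_G$ be disjoint sets of size at least $g$, where $G\ge1$. Sample each point independently with probability $p$. If $Gp^2g^2\ge1$, then with probability at least $1/5$ there is an $i$ for which both $Y_i$ and $Z_i$ are hit.
\end{fact}
\begin{proof}
Each set is hit with probability at least $\min\{1,pg\}/2$. So the failure probability is at most $\exp(-G\min\{1,pg\}^2/4)\le e^{-1/4}$.
\end{proof}

The third tool is the theorem of Marcus and Tardos \cite{MT}: for every permutation there is a constant $c$ such that every $m\times m$ zero-one matrix with more than $cm$ ones has a set of ones arranged as that permutation. We need the following consequence.

\begin{lemma}\label{lem:sparse}
There is an absolute integer $c\ge2$ with the following property. Let $W$ be a subset of a chain, and suppose $W$ contains no copy. Take $a$ disjoint segments of the chain and $b$ disjoint intervals of keys. Then at most $c(a+b)$ pairs (segment, interval) have a point of $W$ in the segment whose key is in the interval.
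\end{lemma}
\begin{proof}
Let $c$ be the Marcus--Tardos constant of $(2,1,6,5,4,3)$. If there are more pairs, then $W$ has points $p_1\prec\dots\prec p_6$ whose keys form this pattern. A later point with a smaller key has a strictly smaller value. Therefore $f(p_1)\le f(p_6)<f(p_5)\le f(p_4)<f(p_3)$, and $(p_1,p_3,p_5)$ is a copy.
\end{proof}

\section{Testing $(1,3,2)$-freeness}

Section~\ref{ssec:warm} reduces the problem to a search for two points and proves Theorem~\ref{thm:nonadaptive}. Sections~\ref{ssec:main} and~\ref{ssec:analysis} prove Theorem~\ref{thm:main} using a subroutine, which is constructed in Section~\ref{ssec:decomp}. The remaining results are proved in the appendices.

\subsection{Warm-up: A non-adaptive tester}\label{ssec:warm}

Set $\alpha=\eps/(9\Lambda^2)$ and fix a type $\sigma$. Suppose that $y\in P^+$ for a split $(P,P^+)$ of type $\sigma$. Let $\theta(y)$ be the $\lceil\alpha|P|\rceil$-th smallest value of $f$ on $P$, counted with multiplicity. A pair $y\prec z$ is \emph{completable} if $\theta(y)$ is defined and
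\[ \theta(y)<f(z)<f(y). \]
To \emph{complete} $y$, we query $\lceil1/\alpha\rceil$ random points of $P$ (and do nothing if there is no such split). If $(y,z)$ is completable, then with probability at least $1-1/e$ one of these points forms a copy with $y$ and $z$.

A split $(Y,Z)$ with $|Y|=M$ is \emph{rich} if $Y\times Z$ contains at least $\alpha M$ disjoint completable pairs.

\begin{lemma}\label{lem:rich}
If $f$ is $\eps$-far, then there are types $\sigma,\tau$ such that, with completability defined by $\sigma$, at least an $\alpha$ fraction of the splits of type $\tau$ are rich.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:disjoint}, there are $3\alpha N$ disjoint copies $(x,y,z)$ in which $(x,y)$ has a common type $\sigma$ and $(y,z)$ has a common type $\tau$. Each split $(P,P^+)$ of type $\sigma$ accounts for fewer than $\alpha|P|$ copies with $f(x)<\theta(y)$. So at least $2\alpha N$ copies give completable pairs $(y,z)$.

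There are at most $N/M$ splits of type $\tau$. Those that are not rich contain at most $\alpha N$ of these pairs in total, and any split contains at most $M$. Hence at least $\alpha N/M$ splits are rich.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Choose $\sigma$, $\tau$ and a split $(Y,Z)$ of type $\tau$ uniformly at random. The split is rich with probability at least $\alpha/\Lambda^2$. Query each point of $Y\cup Z$ with probability $\min\{1,(\alpha M)^{-1/2}\}$, and complete every queried point of $Y$.

If the split is rich, Fact~\ref{fact:birthday} with $g=1$ shows that we find a copy with constant probability. The expected cost is $O(\sqrt N/\alpha^{3/2})$, and no query depends on an answer. Repeating $O(\Lambda^2/\alpha)$ times proves the theorem.
\end{proof}

\subsection{Main Result: Searching chains using local tests}\label{ssec:main}

From now on $d\ge2$ and $w=n^{d-1}$. The adaptive tester relies on a procedure {\tt Sweep} that reads chains in roughly increasing order of key, beginning at a given key. Its cost is governed by the number of points in the range of keys that it covers.

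\begin{lemma}\label{lem:sweep}
The procedure {\tt Sweep} takes $\nu$ chains of at most $n$ points each, a parameter $\delta\in(0,1)$, a key $\kappa_0$ and a budget $T$. It draws an independent random seed for each chain and makes $T\cdot\poly(L/\delta)$ queries. For every $f$ the following hold.
\begin{itemize}
\item[(i)] A chain $C$ and its seed determine a set of \emph{lost} points of $C$, independently of the other chains and of $\kappa_0$ and $T$. The expected number of lost points is at most $\delta|C|$.
\item[(ii)] Let $B=[\kappa_0,\kappa_1]$ for any $\kappa_1\ge\kappa_0$, and let $b$ be the sum over the chains of the number of points with keys in $B$. Suppose $T\ge L(2\nu+b)$. Then either the queried points contain a copy, or from each chain they include every point that has its key in $B$ and is not lost.
\end{itemize}
\end{lemma}

We run {\tt Sweep} on \emph{random lines}. To draw one, choose a slope $a\in[0,1)^{d-1}$ and an offset $u\in\{-n+1,\dots,n\}^{d-1}$ uniformly and independently. The line is
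\[ \{(i,\,u+\lfloor ia\rfloor):i\in[n]\}\cap[n]^d, \]
with the floor taken coordinatewise. It is a chain of at most $n$ points. Define
\[ \rho=(2n)^{-(d-1)},\qquad \phi(y,y')=\Big(\frac{2}{\max\{1,\|y-y'\|_\infty\}}\Big)^{d-1}. \]

\begin{fact}\label{fact:lines}
A random line contains a given point with probability $\rho$. It contains two given points $y,y'$ with probability at most $\rho\,\phi(y,y')$. Moreover, for every point $y$ and every set $S$ of at most $w$ points,
\[ \sum_{y'\in S}\phi(y,y')=O(\sqrt w),\qquad \sum_{y'\in S}\phi(y,y')^2=O(L). \]
\end{fact}
\begin{proof}
For each slope, exactly one offset puts $y$ on the line. Suppose two points at distance $r\ge1$ lie on a line. Their first coordinates then differ by exactly $r$, and each coordinate of the slope is confined to an interval of length $2/r$. This gives the two probabilities.

There are $O(r^{d-1})$ points at distance $r$ from $y$. Points within distance $w^{1/d}$ thus contribute $O(w^{1/d})$ to the first sum. The others contribute at most $w(2/w^{1/d})^{d-1}=O(w^{1/d})$, and $w^{1/d}\le\sqrt w$. The second sum is $O(1+\sum_{r\le n}r^{-(d-1)})=O(L)$.
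\end{proof}

\subsection{Algorithm {\tt Find-132} and its analysis}\label{ssec:analysis}

\alg{{\tt Find-132}

\textbf{Inputs:} $\eps>0$; query access to $f:[n]^d\to\R$.

Set $\delta=\alpha/8$, $q=\lceil2^{d-1}\sqrt w\rceil$ and $T=\Theta(L^2\sqrt w/\alpha)$. Repeat $\Theta(\Lambda^2L/\alpha^2)$ times:
\begin{enumerate}
\item Choose types $\sigma,\tau$ and a split $(Y,Z)$ of type $\tau$ uniformly at random. Let $M=|Y|$.
\item Query each point of $Y\cup Z$ independently with probability $p=\min\{1,8\sqrt w/(\alpha M)\}$.
\item Draw $q$ random lines and intersect them with $Y$. Draw $q$ more and intersect them with $Z$. Query a uniformly random $z_0\in Z$. Run {\tt Sweep} on the $2q$ chains with parameter $\delta$, key $\kappa(z_0)$ and budget $T$.
\item Complete every point of $Y$ that was queried in Steps 2 and 3.
\end{enumerate}
Reject if and only if the queried points contain a copy.}

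\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expected number of queries is $\sqrt w\cdot\poly(L/\alpha)$, as claimed. Let $f$ be $\eps$-far. By Lemma~\ref{lem:rich}, Step~1 selects a rich split with probability at least $\alpha/\Lambda^2$. Fix such a split. It suffices to show that, with probability $\Omega(\alpha/L)$, Steps~2 and~3 find a copy or query both points of a completable pair.

We first remove the points that {\tt Sweep} tends to lose. For $y\in Y$, consider the intersection of $Y$ with a random line. Let $\ell(y)$ be the probability that $y$ is lost in this chain, given that the line contains $y$. By Lemma~\ref{lem:sweep}(i) and Fact~\ref{fact:lines},
\[ \sum_{y\in Y}\rho\,\ell(y)\le\delta\rho M. \]
So at most $2\delta M$ points of $Y$ have $\ell(y)>1/2$, and the same holds in $Z$. Discard the pairs that contain such a point. There remain $A\ge\alpha M/2$ disjoint completable pairs $(y_i,z_i)$, which we number in increasing order of $\kappa(z_i)$.

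If $p=1$, Step~2 queries all these pairs, so assume $p<1$. If $A<8w$, then $Ap^2\ge16w/A\ge1$, and Step~2 succeeds by Fact~\ref{fact:birthday}. Otherwise form
\[ G=\lfloor A/w\rfloor\ge\max\{8,\ \alpha M/(4w)\} \]
groups of $w$ consecutive pairs, ignoring any that are left over. Let $Z_j$ be the set of points $z_i$ in group $j$.

For $2\le j\le G-1$, call a pair $(y_i,z_i)$ of group $j$ \emph{wide} if $f(y_i)>f(z)$ for all $z\in Z_{j+1}$, and \emph{narrow} otherwise. Call the group wide if at least half of its pairs are wide, and narrow otherwise. At least $G/4$ groups are of the same kind.

\medskip\noindent\emph{Case 1: at least $G/4$ groups are wide.} If $(y_i,z_i)$ is a wide pair of group $j$ and $z\in Z_{j+1}$, then $\theta(y_i)<f(z_i)\le f(z)<f(y_i)$. So $(y_i,z)$ is completable. For each wide group $j$, take the points $y_i$ of its wide pairs and the set $Z_{j+1}$, and apply Fact~\ref{fact:birthday} with $g=w/2$. Its hypothesis holds because $M\le n^d\le w^2$, which gives
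\[ \frac G4\,p^2\,\frac{w^2}4\ \ge\ \frac{w^2}{\alpha M}\ \ge\ 1. \]
Hence Step~2 succeeds with probability at least $1/5$.

\medskip\noindent\emph{Case 2: at least $G/4$ groups are narrow.} Let $B_j$ be the interval from the smallest key in $Z_{j-1}$ to the largest key in $Z_{j+1}$. Every key lies in at most three of these intervals. Hence at most $G/8$ of them contain the keys of more than $48M/G$ points of $Y\cup Z$. As $48M/G\le192w/\alpha$, there are at least $G/8$ narrow groups $j$ for which $B_j$ contains at most $192w/\alpha$ such keys.

With probability at least $(G/8)w/M\ge\alpha/32$, the point $z_0$ lies in $Z_{j-1}$ for one of these groups. We condition on such a $z_0$. Let $B\subseteq B_j$ be the interval from $\kappa(z_0)$ to the largest key in $Z_{j+1}$, and let $\mathcal P$ be a set of $w/2$ narrow pairs of group $j$.

For $(y,z)\in\mathcal P$ there is a $z'\in Z_{j+1}$ with $f(y)\le f(z')$. Since $y\prec z'$, we have
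\[ \kappa(z_0)<\kappa(z)<\kappa(y)<\kappa(z'). \]
Thus both points of every pair in $\mathcal P$ have their keys in $B$.

\begin{claim}\label{claim:hit}
With probability $\Omega(1/L)$, some $(y,z)\in\mathcal P$ is such that $y$ and $z$ each lie on one of the $2q$ chains without being lost in it.
\end{claim}
\begin{proof}
Let $\mu=q\rho$, so that $w^{-1/2}\le\mu\le2w^{-1/2}$. For a point $x$, let $U_x$ be the number of chains containing $x$, and let $U'_x\le U_x$ be the number in which it is also not lost. Put $X=\sum_{(y,z)\in\mathcal P}U'_yU'_z$. The chains in $Y$ are independent of those in $Z$, and we kept only points with $\ell\le1/2$. Therefore
\[ \E[X]\ge|\mathcal P|(\mu/2)^2\ge1/8. \]
For $x,x'$ in the same box, Fact~\ref{fact:lines} gives $\E[U_xU_{x'}]\le\mu^2+\mu\phi(x,x')$. So
\[ \E[X^2]\le\sum_{(y,z)\in\mathcal P}\ \sum_{(y',z')\in\mathcal P}\big(\mu^2+\mu\phi(y,y')\big)\big(\mu^2+\mu\phi(z,z')\big). \]
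Fix $(y,z)$. The points $y'$ are distinct, as are the points $z'$. We bound the terms linear in $\phi$ by the first sum in Fact~\ref{fact:lines}. We bound the term $\phi(y,y')\phi(z,z')$ by Cauchy--Schwarz and the second sum. The inner sum is then
\[ O(\mu^4w+\mu^3\sqrt w+\mu^2L)=O(L/w). \]
Hence $\E[X^2]=O(L)$, and $\Pr[X>0]\ge\E[X]^2/\E[X^2]=\Omega(1/L)$.
\end{proof}

Let $b$ be the total number of points on the chains with keys in $B$. Then $\E[b]\le\mu\cdot192w/\alpha=O(\sqrt w/\alpha)$. Choose the constant in $T$ large enough. By Markov's inequality, the probability that $T<L(4q+b)$ is then at most half the bound in Claim~\ref{claim:hit}. So with probability $\Omega(1/L)$ the event of the claim occurs and Lemma~\ref{lem:sweep}(ii) applies. In that event {\tt Sweep} finds a copy or queries both points of a pair in $\mathcal P$.

Including the choice of $z_0$, Step~3 succeeds with probability $\Omega(\alpha/L)$, as required.
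\end{proof}

\subsection{Decomposing a chain}\label{ssec:decomp}

We now prove Lemma~\ref{lem:sweep}. Fix a nonempty chain $C$ with $m\le n$ points. Take $c$ from Lemma~\ref{lem:sparse}, and set
\[ t=2c^2,\qquad H=\max\{1,\lceil\log_tm\rceil\}\le L,\qquad \eta=\frac{\delta}{8t^2L},\qquad s=\Big\lceil\frac1\eta\ln\frac{2nL}\delta\Big\rceil. \]

For $0\le\ell\le H$, cut $C$ into consecutive \emph{blocks of level $\ell$}, each with $t^{H-\ell}$ points except possibly the last. There are at most $t^\ell$ of them. Each block of level below $H$ has at most $t$ children, and blocks of level $H$ are single points. The seed assigns to each block $J$ of positive level a set $Q_J$, obtained from $s$ independent uniform draws from $J$.

We also build a tree of \emph{rows}. A row of level $\ell$ is a half-open interval $[\kappa,\kappa')$ of keys, together with a \emph{list} of blocks of level $\ell$. The root consists of all keys and lists the single block $C$. The children of a row are defined by the following procedure.

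\alg{{\tt Expand}

\textbf{Input:} a row $R$ of level $\ell<H$.
\begin{enumerate}
\item For each block $I$ in the list of $R$, query $V_I=\bigcup_JQ_J$, where $J$ ranges over the children of $I$. The block $I$ \emph{fails} if $V_I$ contains a copy, and \emph{passes} otherwise.
\item Let $W_R$ be the set of points with keys in $R$ that lie in $V_I$ for some passing block $I$ of the list. The row $R$ \emph{fails} if $W_R$ contains a copy, and \emph{passes} otherwise.
\item If $R$ fails or $W_R$ is empty, $R$ has no children. Otherwise cut $R$ greedily into consecutive intervals that each contain the keys of $s$ points of $W_R$, except that the last contains between $1$ and $s$. These intervals are the children of $R$.
\item The list of a child $R'$ consists of the blocks of level $\ell+1$ that contain a point of $W_R$ with key in $R'$.
\end{enumerate}}

Every list has at most $s$ blocks, so one expansion makes at most $ts^2$ queries. Rows of the same level are disjoint, and each row contains the key of some point of $C$. The seed and $f$ determine the whole tree, although an algorithm will construct only part of it.

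The tests are what keep the tree sparse. Let $e_\ell$ be the total length of the lists at level $\ell$.

\begin{claim}\label{claim:size}
For every seed and every $\ell$, we have $e_\ell\le2t^{\ell+1}$.
\end{claim}
\begin{proof}
Let $r_\ell$ be the number of rows of level $\ell$. The sets $W_R$ at that level are disjoint and have at most $st^{\ell+1}$ points in total. Hence $r_{\ell+1}\le t^{\ell+1}+r_\ell$, and so $r_\ell\le2t^\ell$.

Let $e'$ count the pairs $(J,R)$ in which $R$ is a row of level $\ell$ and $J$ is a block of level $\ell+1$ that meets $W_R$. For each passing block $I$ of level $\ell$, apply Lemma~\ref{lem:sparse} to $V_I$, with the children of $I$ as segments and the rows listing $I$ as intervals. Summing over $I$ gives
\[ e'\le c(t^{\ell+1}+e_\ell). \]
Next, for each passing row $R$, apply the lemma to $W_R$, with the blocks of level $\ell+1$ that meet $W_R$ as segments and the children of $R$ as intervals. Summing over $R$ gives $e_{\ell+1}\le c(e'+r_{\ell+1})$. Together,
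\[ e_{\ell+1}\le c^2e_\ell+(c^2+2c)t^{\ell+1}\le(t/2)e_\ell+t^{\ell+2}. \]
The claim follows by induction from $e_0=1$.
\end{proof}

A point is \emph{listed at level $\ell$} if its key lies in a row of level $\ell$ whose list contains its block. Every point is listed at level $0$. A point is \emph{lost} if for some $\ell<H$ it is listed at level $\ell$, its row and block of that level both pass, and it is not listed at level $\ell+1$.

\begin{claim}\label{claim:lost}
The expected number of lost points is at most $\delta m$.
\end{claim}
\begin{proof}
Consider a block $J$ of positive level and a run of $\lceil\eta|J|\rceil$ points of $J$ that are consecutive in key order. The set $Q_J$ misses this run with probability at most $e^{-\eta s}$. There are at most $mH$ runs over all blocks, so with probability at least $1-\delta/2$ none is missed. We assume this event. Then an interval of keys that avoids $Q_J$ contains the keys of fewer than $\eta|J|$ points of $J$.

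A point that is lost between levels $\ell$ and $\ell+1$ determines a pair $(J,R)$. Here $R$ is its passing row of level $\ell$, and $J$ is its block of level $\ell+1$, whose parent passes and is listed by $R$. There are at most $te_\ell$ such pairs.

Fix one pair, and suppose that $h$ children of $R$ list $J$. Removing these children from $R$ leaves at most $h+1$ intervals, which contain the keys of all the lost points belonging to the pair. These intervals avoid $Q_J$, because every point of $Q_J$ with key in $R$ belongs to $W_R$. The numbers $h$ add up to at most $e_{\ell+1}$ over all pairs. By Claim~\ref{claim:size}, the number of points lost at this step is therefore at most
\[ \eta t^{H-\ell-1}(te_\ell+e_{\ell+1})\le4\eta t^{H+1}\le4\eta t^2m. \]
Summing over $\ell$ gives at most $\delta m/2$. The excluded event adds at most $\delta m/2$ to the expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
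The procedure {\tt Sweep} begins with the roots of the trees of its nonempty chains. A known row is \emph{available} if it has not been expanded, its level is below the last level of its tree, and it contains a key that is at least $\kappa_0$. At each step {\tt Sweep} expands an available row with the smallest left endpoint. It stops after $T$ steps or when no row is available. It makes at most $Tts^2$ queries, and Claim~\ref{claim:lost} gives (i).

For (ii), note that available rows meeting $B$ are expanded before all other available rows. Also, every ancestor of a row meeting $B$ meets $B$. At each level of each tree, all but two of the rows meeting $B$ are contained in $B$, and each of those contains the key of a different point of the chain. So at most $L(2\nu+b)$ rows that can be expanded meet $B$, and {\tt Sweep} expands all of them.

Now let $x$ be a point that has its key in $B$ and is not lost. If $x$ is listed at every level, then its last block is $\{x\}$, and $x$ was queried when its row of level $H-1$ was expanded. Otherwise there is a level at which $x$ is listed and its row or block fails. Expanding that row queries a copy.
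\end{proof}

\section{Conclusions and future work}

The adaptive complexity of testing a non-monotone pattern of length three is now known in every dimension, up to factors polylogarithmic in the bound. It is about $\log n$ on the line and about $n^{(d-1)/2}$ for $d\ge2$. The algorithm for $d\ge2$ shows that decomposition by testing is useful for search problems as well as for learning.

We have not tried to optimize the logarithmic factors or the dependence on $\eps$. On the line, we do not know whether the factor $\log\log n$ is needed. For longer non-monotone patterns and $d\ge2$, our only bound is Proposition~\ref{prop:other}(ii), and the right exponents remain to be found.

\appendix

\section{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $n\ge3d+4$, and put $g=\lfloor n/(3d+4)\rfloor$, $h=(d+1)g$ and $K=g^{d-1}$. Write $|u|$ for the sum of the coordinates of $u$, and $u'$ for $(u_2,\dots,u_d)$. Choose a shift $\Delta\in[g]$ uniformly.

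Tile the \emph{left part} $\{x:x_1\le2h\}$ by the dominoes $\{(2u_1-1,u'),(2u_1,u')\}$. The \emph{band} of domino $u$ is $-|u|$. For a point $z$ of the remaining \emph{right part}, let $\bar z_i=n+1-z_i$, and let its band be $\Delta-|\bar z|$.

Call a domino or right point \emph{active} if its band is in $[-(d+1)g,-dg-1]$ and $u'$, respectively $\bar z'$, is in $[g]^{d-1}$. By the choice of $g$, each of these $g$ bands has exactly $K$ active dominoes and $K$ active right points. Moreover, every active domino precedes every active right point.

In each such band, label the active dominoes and the active right points by two independent uniform bijections with $[K]$. For each band $j$ and label $a$, draw a uniform bit $\xi$ and put $v=6(K+1)j+6a$.
\begin{itemize}
\item The domino with this band and label gets the values $v+3\xi$ and $v+3\xi+2$, in that order.
\item The right point with this band and label gets $v+3\xi+1$ in the distribution {\sc No}, and $v+3(1-\xi)+1$ in the distribution {\sc Yes}.
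\end{itemize}
All inactive points of any band $j$ get the value $6(K+1)j$. Thus higher bands have higher values.

A function from {\sc No} has $g^d\ge\eps N$ disjoint copies, so it is $\eps$-far. Suppose a function from {\sc Yes} has a copy $(x,y,z)$. Values increase along chains in the right part, so $y$ lies in the left part. Values decrease along chains from one domino to another, so $\{x,y\}$ is an active domino. But no point has a value between the two values of an active domino. Hence functions from {\sc Yes} have no copy.

Let a query reveal a whole domino. A \emph{collision} occurs when the tester has queried a domino and a right point with the same band and label. Before the first collision, each bit has been seen from only one side, so the answers have the same distribution in both cases. The advantage of a tester with $q$ queries is therefore at most the probability of a collision.

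For an adaptive tester with $q<K$, even one that is given $\Delta$, each new label is uniform among at least $K-q$ possibilities. The probability of a collision is thus at most $q^2/(K-q)$. For a non-adaptive tester, a fixed domino and a fixed right point share a band with probability at most $1/g$. If both are active, they then share a label with probability $1/K$. The probability of a collision is thus at most $q^2/g^d$. Both lower bounds follow.
\end{proof}

\section{The line}

We prove Theorem~\ref{thm:line}. The analysis uses the following overlap bound.

\begin{fact}\label{fact:overlap}
Let $S_1,\dots,S_m$ be nonempty subsets of a set of size $U$, and put
\[ \omega_i=\sum_{j\le i}\frac{|S_i\cap S_j|}{|S_i||S_j|}. \]
Then at most $2\beta U$ indices have $\omega_i<\beta$.
\end{fact}
\begin{proof}
Suppose $m'$ indices do, and let $\psi$ be the sum of $\mathbf 1_{S_i}/|S_i|$ over them. By Cauchy--Schwarz, $m'^2/U\le\|\psi\|_2^2\le2\beta m'$.
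\end{proof}

In the following algorithm, samples that fall outside $[n]$ are ignored, as are empty ranges.

\alg{{\tt Find-132-line}

Set $\beta=\eps/48$ and $R=\Theta(L/\beta)$. Repeat $\Theta(1/\eps)$ times:
\begin{enumerate}
\item Choose $z\in[n]$ uniformly, let $v=f(z)$, and set $(a,b)=(0,n)$. While $b-a>1$, consider $p=(a+b)/2$. If $p\ge z$ or $f(p)<v$, set $b=p$. Otherwise set $a=p$ if $f(p)>v$, and leave the loop if $f(p)=v$.
\item For $u=0,\dots,L+1$, query $\lceil R/L\rceil$ random points among the $2^u$ positions before $a$.
\item Query $R$ random points of the interval $(a,b)$ and $R$ random points of $(b,z)$.
\item If $b<z$, let $\lambda=\lfloor\log_2(z-b)\rfloor-2$. For $u=0,\dots,\lambda+1$, query $\lceil R/(\lambda+2-u)\rceil$ random points among the $2^u$ positions after $b$, and as many among the $2^u$ positions before $z$.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
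One repetition makes $O(R\log L)$ queries, which gives the stated total. Let $f$ be $\eps$-far, and fix at least $\eps n/3$ disjoint copies $(x,y,z)$.

For each copy, Step~1 started at $z$ deterministically produces $a$ and $b$. Either $a=0$, or $a<z$ and $f(a)>v$. Likewise, either $b\ge z$ or $f(b)<v$. Since $f(x)<v<f(y)$, the copy satisfies $x<a$, or $y>b$, or $a<x<y<b$. We assign it to the first case below that applies.

In each case we declare some copies \emph{poor}. For every other copy, we show that the repetition started at its $z$ succeeds with probability at least $1/2$, provided the constant in $R$ is large enough.

\medskip\noindent\emph{Case 1: $x<a$.} Any point before $a$ with value below $v$ forms a copy with $a$ and $z$. Number the copies of this case in non-decreasing order of $f(x)$, and apply Fact~\ref{fact:overlap} to $S_i=[x_i,a_i)$. The at most $2\beta n$ copies with $\omega_i<\beta$ are poor.

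Suppose $j\le i$ and $S_j$ meets $S_i$. Then $f(x_j)<v_i$, and $x_j$ lies before $a_i$, within distance $|S_i|+|S_j|$. So $x_j$ lies in a window of Step~2 of length at most $4\max\{|S_i|,|S_j|\}$. The term of $j$ in $\omega_i$ is at most $1/\max\{|S_i|,|S_j|\}$, and the points $x_j$ are distinct. Hence Step~2 misses all of them with probability at most $\exp(-R\omega_i/(4L))$.

\medskip\noindent\emph{Case 2: $y>b$.} Now $b<z$, and any point of $(b,z)$ with value above $v$ forms a copy with $b$ and $z$. Let $g=\min\{y-b,z-y\}$. There are three subcases.

\emph{(a) $g\ge(z-b)/8$.} Let $J$ be the dyadic interval of length $2^{\lfloor\log_2g\rfloor}$ that contains $y$. Then $J\subseteq(b,z)$ and $|J|\ge(z-b)/16$. The copy is poor if fewer than $\beta|J|/L$ copies of this subcase have the same $J$ and a middle value at least $f(y)$. The possible intervals $J$ have total length at most $Ln$, so at most $\beta n$ copies are poor. For any other copy, at least a $\beta/(16L)$ fraction of $(b,z)$ has value above $v$, and Step~3 finds such a point.

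\emph{(b) $g=y-b<(z-b)/8$.} Let $D=\{\lceil\log_2g\rceil,\dots,\lambda\}$, which is nonempty. Number the copies of this subcase in non-increasing order of $f(y)$. Apply Fact~\ref{fact:overlap} to the rectangles
\[ S_i=(b_i,y_i]\times D_i\ \subseteq\ [n]\times\{0,\dots,L-1\}. \]
The at most $2\beta n$ copies with $\omega_i<\beta/L$ are poor.

Suppose $j\le i$ and $S_j$ meets $S_i$. Since $D_j$ meets $D_i$, we have $g_i,g_j\le2^{\lambda_i}$. Since the first factors meet,
\[ 0<y_j-b_i\le g_i+g_j\le2^{\lambda_i+1}<z_i-b_i. \]
Also $f(y_j)>v_i$, so $y_j$ is a point of the required kind. Let $u$ be least with $2^u\ge g_i+g_j$. Then $2^u\le4\max\{g_i,g_j\}$ and $1\le\lambda_i+2-u\le2|D_i|$. So Step~4 draws at least $R/(2|D_i|)$ samples from a window of length $2^u$ that contains $y_j$. The term of $j$ in $\omega_i$ is at most $1/(|D_i|\max\{g_i,g_j\})$. Hence Step~4 misses all these points with probability at most $\exp(-R\omega_i/8)$.

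\emph{(c) $g=z-y<(z-b)/8$.} The argument of (b) applies with $S_i=[y_i,z_i)\times D_i$ and the windows before $z_i$. At most $2\beta n$ copies are poor.

\medskip\noindent\emph{Case 3: $a<x<y<b$.} The search must have stopped with $f((a+b)/2)=v$. So all copies of this case with the same interval $(a,b)$ have the same $v$. The copy is poor if fewer than $\beta(b-a)/L$ of them have their middle point at or before $y$. The possible intervals have total length at most $Ln$, so at most $\beta n$ copies are poor.

For any other copy, consider those $m\ge\beta(b-a)/L$ copies, and let $x^*$ be a median of their first points. At least $m/2$ points of $(a,x^*]$ have value below $v$, and at least $m/2$ points of $(x^*,y]$ have value above $v$. Step~3 finds one of each, and they form a copy with $z$.

\medskip
In total at most $8\beta n=\eps n/6$ copies are poor. So each repetition succeeds with probability at least $\eps/12$, which completes the proof.
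\end{proof}

\section{Other patterns}

\begin{proof}[Proof of Proposition~\ref{prop:other}]
(i) By symmetry, take $\pi=(1,\dots,k)$. Put $\gamma=\eps/(2k^2\Lambda^{k-1})$. By Fact~\ref{fact:disjoint}, there is a family $F_k$ of at least $2k\gamma N$ disjoint copies $(x^1,\dots,x^k)$ in which, for each $r$, the pair $(x^r,x^{r+1})$ has a common type $\tau^r$.

For $r=k-1,\dots,1$, define $F_r\subseteq F_{r+1}$ as follows. Let $(P,P^+)$ be the split of type $\tau^r$ with $x^r\in P$. Keep the copy if at least $\gamma|P|$ copies of $F_{r+1}$ have their $r$-th point in $P$ with value at least $f(x^r)$. Fewer than $\gamma|P|$ copies are removed for each $P$, so $|F_1|\ge\gamma N$.

The tester guesses the types and chooses $p^1$ uniformly. It then chooses each $p^{r+1}$ uniformly from $P^+$, where $(P,P^+)$ is the split of type $\tau^r$ with $p^r\in P$, stopping if there is no such split. Suppose the guess is correct and $p^r$ is the $r$-th point of a copy in $F_r$. Then with probability at least $\gamma$, the point $p^{r+1}$ is the $(r+1)$-th point of a copy in $F_{r+1}$ and $f(p^{r+1})>f(p^r)$. So one trial finds a copy with probability at least $\gamma^k/\Lambda^{k-1}$, and repeating gives the bound.

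(ii) Let $f$ be $\eps$-far, and take a maximal family of $m$ disjoint copies of $\pi$. We claim that $km\ge\eps n$. Suppose not. Call $i\in[n]$ \emph{clean} if no point of the family has first coordinate $i$. Let $\chi(i)$ be the clean index nearest to $i$, with ties going left. The map $\chi$ is non-decreasing.

The function $x\mapsto f(\chi(x_1),x_2,\dots,x_d)$ differs from $f$ on at most $kmn^{d-1}<\eps N$ points. It is also $\pi$-free. Indeed, the points of a copy have distinct values, so their images would form a copy of $\pi$ in $f$ that is disjoint from the family. This contradiction proves the claim.

Now query each point independently with probability $\min\{1,(3k/(\eps n))^{1/k}\}$. With probability at least $1-e^{-3}$, all the points of some copy in the family are queried.
\end{proof}

\begin{thebibliography}{NRRS19}

\bibitem[BC18]{BC}
O.~Ben-Eliezer and C.~L. Canonne. Improved bounds for testing forbidden order patterns. In \emph{SODA}, 2018.

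\bibitem[BLW22]{BLW}
O.~Ben-Eliezer, S.~Letzter, and E.~Waingarten. Finding monotone patterns in sublinear time, adaptively. In \emph{ICALP}, 2022.

\bibitem[CNPV25]{CNPV}
H.~Chandramouleeswaran, I.~Newman, T.~Pelleg, and N.~Varma. Testing forbidden order-pattern properties on hypergrids. arXiv:2510.22845, 2025.

\bibitem[C\'or77]{Cor}
A.~C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. \emph{American Journal of Mathematics}, 99:1--22, 1977.

\bibitem[DDS12]{DDS}
C.~Daskalakis, I.~Diakonikolas, and R.~A. Servedio. Learning $k$-modal distributions via testing. In \emph{SODA}, 2012.

\bibitem[DGL+99]{DGL}
Y.~Dodis, O.~Goldreich, E.~Lehman, S.~Raskhodnikova, D.~Ron, and A.~Samorodnitsky. Improved testing algorithms for monotonicity. In \emph{RANDOM}, 1999.

\bibitem[Fis04]{Fis}
E.~Fischer. On the strength of comparisons in property testing. \emph{Information and Computation}, 189:107--116, 2004.

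\bibitem[GM14]{GM}
S.~Guillemot and D.~Marx. Finding small patterns in permutations in linear time. In \emph{SODA}, 2014.

\bibitem[MT04]{MT}
A.~Marcus and G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{Journal of Combinatorial Theory, Series A}, 107:153--160, 2004.

\bibitem[NRRS19]{NRRS}
I.~Newman, Y.~Rabinovich, D.~Rajendraprasad, and C.~Sohler. Testing for forbidden order patterns in an array. \emph{Random Structures \& Algorithms}, 55:402--426, 2019.

\bibitem[NV24]{NV}
I.~Newman and N.~Varma. Strongly sublinear algorithms for testing pattern freeness. \emph{TheoretiCS}, 3, Article 1, 2024.

\bibitem[Zha20]{Zha}
X.~Zhang. Improved algorithm for permutation testing. arXiv:2006.08473, 2020.

\end{thebibliography}

\end{document}
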